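\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\numberwithin{equation}{section}

\newcommand{\symm}{\mathfrak{S}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\St}{\mathcal{A}_J}
\DeclareMathOperator{\tp}{top}

\begin{document}

\title{The number of odd diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The permutations of degree $n$ that share an odd diagram form a Bruhat interval. We determine the asymptotic number of these intervals: it is $\kappa\, n!\, n^{\beta-\log n}$, for two absolute constants $\kappa>0$ and $\beta$. The exponent $\beta$ is obtained from the spectral radii of an explicit sequence of matrices. As a consequence, the exponential generating function of odd diagrams satisfies no algebraic differential equation.
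\end{abstract}

\maketitle

\section{Introduction}

The odd length of a permutation, which counts inversions between positions of opposite parity, arose in work of Klopsch and Voll on flags in formed spaces \cite{KV}. Brenti and Carnevale refined it to the \emph{odd diagram}, a subset of the Rothe diagram \cite{BC}. A permutation can be recovered from its Rothe diagram, but not in general from its odd diagram, and the resulting \emph{odd diagram classes} are by now well understood one at a time. Brenti, Carnevale and Tenner proved that each class is a Bruhat interval \cite{BCT}, and Fan and Guo proved that its rank generating function is a product of $q$-integers \cite{FG}.

Much less is known about the number $o_n$ of classes in $\symm_n$, which measures how much of a permutation its odd diagram remembers. The sequence begins
\[
1,\ 2,\ 5,\ 17,\ 70,\ 351,\ 2041,\ 13732,\ 103873,\ 882213
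\]
(see \cite{BCT} and \cite[A335926]{OEIS}). The best general bounds that we know of are $B_n\le o_n\le n!$, where $B_n$ is the Bell number \cite[Corollary 3.5]{BCT}. These differ by a factor $\exp((1+o(1))\,n\log\log n)$. Our first main result closes the gap. All logarithms are natural.

\begin{thm}\label{thm:A}
There are constants $\beta\in\mathbb R$ and $\kappa>0$ such that, for every $A>0$,
\[
o_n=\kappa\; n!\; n^{\beta-\log n}\,\bigl(1+O_A((\log n)^{-A})\bigr).
\]
\end{thm}

We do not have closed forms for $\beta$ and $\kappa$. We do prove that
\begin{equation}\label{eq:beta}
\beta=2+2\log J-\gamma_J+O(J^{-1/4})\qquad(J\to\infty),
\end{equation}
where $\gamma_J$ is read off from the spectral radius of an explicit finite matrix (see Definition~\ref{def:chain}).

The factor $n^{-\log n}$ is unusual in permutation enumeration. A decay of the same order, $\exp(-\Theta(\log^2n))$, was found by Christo and Michelen for the probability that two permutations are Bruhat comparable \cite{CM}. In our setting it rules out a formula for $o_n$ of any of the usual kinds, which is our second main result.

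\begin{thm}\label{thm:B}
The series $\sum_{n\ge1}o_nx^n/n!$ satisfies no nontrivial algebraic differential equation over $\mathbb C(x)$. In particular, $(o_n)$ satisfies no nontrivial linear recurrence with polynomial coefficients.
\end{thm}

To prove Theorem~\ref{thm:A} we build a random permutation one entry at a time, and ask that it remain maximal in its class. Placing the new entry just below the $j$ largest earlier ones violates this with probability about $2/j$. Large values of $j$ act almost independently and produce the factor $n^{-\log n}$. Small values of $j$ interact strongly and contribute to $\beta$. The main difficulty is to separate the two ranges with a vanishing error. We use two general ideas from elsewhere: sequential reweighting in the manner of Rosenbluth and Rosenbluth \cite{RR}, and the stability of normalized products of positive kernels, as in Del Moral and Guionnet \cite{DG}. We prove the versions that we need.

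\medskip

Section~\ref{sec:notation} fixes notation and states the results that we quote. In Section~\ref{sec:bad} we express $o_n/n!$ as the probability that a random configuration has no \emph{bad point}, and obtain a first lower bound. Section~\ref{sec:forbidden} treats large $j$. Section~\ref{sec:top} treats small $j$, by means of a killed Markov chain. In Section~\ref{sec:count} we combine the two, prove Theorems~\ref{thm:A} and~\ref{thm:B}, and close with a conjecture.

\section{Notation and preliminaries}\label{sec:notation}

We write $[n]=\{1,\dots,n\}$, and we give $\symm_n$ the Bruhat order and the length function $\ell$. The \emph{odd diagram} of $w\in\symm_n$ is
\[
D_o(w)=\{(i,j)\in[n]^2: j<w(i),\ w^{-1}(j)>i,\ i\not\equiv w^{-1}(j)\!\!\pmod 2\}.
\]
The \emph{class} of $w$ consists of the permutations with the same odd diagram as $w$. A transposition $t$ is \emph{legal} for $w$ if $wt$ is in the class of $w$.

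\begin{theorem}[{\cite[Theorems B and 4.3]{BCT}}]\label{thm:BCT}
Every class is a Bruhat interval. If $i<j$ and $w(i)<w(j)$, then $(i\,j)$ is legal for $w$ if and only if $i\equiv j\pmod 2$ and there is no position $k\not\equiv i\pmod 2$ such that
\[
i<k<j\text{ and }w(k)>w(i),\qquad\text{or}\qquad k>j\text{ and }w(i)<w(k)<w(j).
\]
\end{theorem}

\begin{corollary}\label{cor:size}
If $w$ has exactly $d$ legal transpositions, then its class has at most $2^d$ elements.
\end{corollary}

\begin{proof}
Let $[u,v]$ be the class. By \cite[Theorem 1.3]{FG}, its rank generating function is a product of factors $1+q+\dots+q^k$. Since $k+1\le2^k$, the class has at most $2^{\ell(v)-\ell(u)}$ elements. By Deodhar's inequality \cite{Dyer}, at least $\ell(v)-\ell(u)$ transpositions $t$ satisfy $wt\in[u,v]$.
\end{proof}

The letters $c$ and $C$ denote positive absolute constants, which may change from line to line. We write $|E|$ for the Lebesgue measure of $E\subseteq[0,1]$. We need one concentration inequality and one classical theorem on power series.

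\begin{theorem}[{\cite[Theorem 2]{BBLM}}]\label{thm:moment}
Let $\Lambda$ be a bounded function of independent random variables $t_1,\dots,t_n$, and let $\Lambda^{(r)}$ be its value when $t_r$ is replaced by an independent copy. Put $V=\sum_r\EE[(\Lambda-\Lambda^{(r)})^2\mid t_1,\dots,t_n]$. Then $\|\Lambda-\EE\Lambda\|_p\le C\sqrt p\,\|\sqrt V\|_p$ for all $p\ge2$.
\end{theorem}

\begin{theorem}[Maillet \cite{Maillet}]\label{thm:maillet}
If a formal power series $\sum a_kx^k$ satisfies a nontrivial algebraic differential equation, then $|a_k|\le\exp(O(k\log k))$ as $k\to\infty$.
\end{theorem}

\section{Maximal elements and bad points}\label{sec:bad}

A \emph{configuration} is a set of points in the positive quadrant, each colored $0$ or $1$, no two of which share a coordinate. We call the first coordinate \emph{time} and the second \emph{depth}, and points of smaller depth are \emph{higher}. We write $q\prec p$ if $q$ is both earlier and higher than $p$. The \emph{rank} of $p$ is $1+\#\{q:q\prec p\}$.

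The \emph{pattern} of a finite configuration records the colors and the two coordinate orders. Thus there are $2^NN!$ patterns of size $N$.

\begin{definition}
A \emph{witness} for a point $p$ is a point $q\prec p$ of the same color, such that every point $z\prec p$ of the opposite color satisfies $z\prec q$. A point is \emph{bad} if it has a witness.
\end{definition}

Both the rank of $p$ and its being bad depend only on $p$ and the points $q\prec p$. In particular, neither changes when later or lower points are deleted.

To $w\in\symm_n$ we attach the points $(n+1-i,\,n+1-w(i))$, colored by the parity of their time.

\begin{proposition}\label{pro:bad}
A permutation is the maximum of its class if and only if its configuration has no bad point.
\end{proposition}

\begin{proof}
Let $i<j$ and $w(i)<w(j)$. By Theorem~\ref{thm:BCT}, $(i\,j)$ is legal exactly when the point coming from position $j$ is a witness for the point coming from position $i$. Since the class is an interval, $w$ fails to be its maximum exactly when some legal transposition increases $w$.
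\end{proof}

\begin{example}
The elements of $\symm_4$ with a bad point are $1324$, $2134$, $2314$, $3142$, $3214$, $3241$ and $4213$. Hence $o_4=24-7=17$.
\end{example}

We use two random configurations. In the \emph{discrete model}, $t_1,t_2,\dots$ are independent and uniform on $[0,1]$, and the points are $(s,t_s)$, with color $s\bmod 2$. Their ranks are independent, the $s$th being uniform on $[s]$. By Proposition~\ref{pro:bad},
\[
Z_n:=\frac{o_n}{n!}=\PP(\text{none of the first $n$ points is bad}).
\]
In the \emph{Poisson model}, the points form a Poisson process of intensity $1$ and have independent uniform colors. The points in a rectangle of area $A$ then form a given pattern $\rho$ of size $N$ with probability
\[
p_A(\rho)=\frac{e^{-A}A^N}{2^N(N!)^2}.
\]
Let $z(A)$ be the probability that this pattern has no bad point. It decreases with $A$.

\begin{lemma}\label{lem:crude}
For $n,A\ge2$ we have $Z_n\ge\exp(-C\log^2n)$ and $z(A)\ge\exp(-C\log^2A)$.
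\end{lemma}

\begin{proof}
There are $h=\lfloor s/2\rfloor$ points of the opposite color before time $s$. The point at time $s-2d$ is a witness for the point at time $s$ if and only if two things happen. First, it lies immediately above the latter among these $h+2$ points. Second, it lies above the $d$ opposite points with intermediate times. This has probability $1/((h+2)(d+1))$.

Summing over $s$ and $d$, and doubling to account for transpositions that decrease the length, we see that a uniform $w\in\symm_n$ has $O(\log^2n)$ legal transpositions on average. Now $Z_n$ is the average of the reciprocal of the class size. So the first bound follows from Corollary~\ref{cor:size} and Jensen's inequality.

For the second we may assume that $A$ is large. Take $n=\lceil64A^2\rceil$, and consider those of the first $n$ points of the discrete model that have depth at most $A/n$. There are more than $\sqrt n$ of them with probability at most $e^{-\sqrt n}$. The number of increasing sequences of length $N$ in $[n]$ with prescribed parities is at most $((n+N)/2)^N/N!$. Hence a pattern $\rho$ of size $N\le\sqrt n$ occurs with probability at most
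\[
\frac{((n+N)/2)^N}{(N!)^2}\Big(\frac An\Big)^N\Big(1-\frac An\Big)^{n-N}\le e^2p_A(\rho).
\]
Therefore $Z_n\le e^2z(A)+e^{-\sqrt n}$, and the second bound follows from the first.
\end{proof}

\section{Forbidden locations}\label{sec:forbidden}

In this section we work in the discrete model. We show that bad points of large rank can be avoided at an almost deterministic cost, whatever happens at small ranks.

\begin{definition}
A location $(s,y)\in\mathbb N\times[0,1]$ is \emph{forbidden} if a point of color $s\bmod2$ placed there would be bad. We put $F_s=\{y:(s,y)\text{ is forbidden}\}$. This set depends only on $t_1,\dots,t_{s-1}$.
\end{definition}

\begin{lemma}\label{lem:mean}
If $sy\ge1$, then $\PP(y\in F_s)=\dfrac{2(1-y)}{sy}+O\big((sy)^{-2}\big)$.
\end{lemma}

\begin{proof}
We may assume that $sy$ is large. Put $h=\lfloor s/2\rfloor$. The point at time $s-2d$ is a witness for $(s,y)$ with probability
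\[
(1-y)^d\int_0^y(1-v)^{h-d}\,dv.
\]
The terms with $d>h/2$ have sum at most $e^{-hy/2}$. For $d\le h/2$ the integral equals $h^{-1}(1+O(d/h)+O(e^{-hy/2}))$. So the expected number of witnesses is $(1-y)/(hy)+O((hy)^{-2})$.

If $d'<d$, then the points at times $s-2d$ and $s-2d'$ are both witnesses with probability at most
\[
(1-y)^d\int_0^y2v(1-v)^{h-d}\,dv\le(1-y)^d\min\{y^2,\ 2(h-d+1)^{-2}\}.
\]
Splitting again at $d=h/2$, we find that the expected number of pairs of witnesses is $O((hy)^{-2})$. The Bonferroni inequalities finish the proof.
\end{proof}

For the rest of the section, $n$ is sufficiently large and
\begin{equation}\label{eq:K}
(\log n)^{100}\le K\le n^{1/10},\qquad L=K^{1/20}.
\end{equation}
A \emph{box} is a product $I\times U$ of an interval of integers $I\subseteq[n]$ and an interval $U\subseteq[0,1]$. Its \emph{area} is $\#I\cdot|U|$.

\begin{definition}
The sequence $(t_1,\dots,t_n)$ is \emph{regular} if, in every box of area $A$, the number of points of each color differs from $A/2$ by at most $\frac1{10}\sqrt{L\max\{A,L\}}$.
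\end{definition}

Regularity fails with probability at most $e^{-cL}$. To see this, apply Chernoff's bound to the $O(n^4)$ boxes in which $U$ has endpoints in $\frac1n\mathbb Z$, and note that rounding the endpoints changes an area by at most $2$. A regular configuration has the following properties, and keeps them if one point is deleted or moved:
\begin{itemize}
\item every box of area at least $L$ contains points of both colors;
\item every box of area $A$ contains at most $2\max\{A,L\}$ points.
\end{itemize}

In such a configuration, witnesses are local. Let $(s',y')$ be a witness for $(s,y)$. The boxes $(s',s)\times[0,y)$ and $[1,s)\times(y',y)$ contain no point of the opposite color, so they have area less than $L$. Hence
\begin{equation}\label{eq:local}
0<s-s'\le 2L/y\le2L/y',\qquad 0<y-y'\le2L/s\le2L/s'.
\end{equation}
If $sy\ge K/2$, it follows that $s'\ge s/2$ and $y'\ge y/2\ge1/n$.

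For a given $s$, the points with $y'\ge1/n$ and $|s-s'|\le2L/y'$ lie in $O(\log n)$ boxes of area $O(L)$, one for each dyadic range of $y'$. So there are $O(L^2)$ of them, and \eqref{eq:local} gives
\begin{equation}\label{eq:fs}
|F_s\cap[K/(2s),1]|=O(L^3/s).
\end{equation}

For a Borel set $\Omega\subseteq[n]\times[0,1]$, put $\Lambda(\Omega)=\sum_s|\{y\in F_s:(s,y)\in\Omega\}|$.

\begin{proposition}\label{pro:conc}
If $sy\ge K/2$ for all $(s,y)\in\Omega$, then
\[
\PP\big(|\Lambda(\Omega)-\EE\Lambda(\Omega)|>K^{-1/4}\big)\le\exp(-K^{1/40}).
\]
\end{proposition}

\begin{proof}
Take a regular configuration and delete its $r$th point. We claim that inserting a point $(r,v)$ then changes $\Lambda(\Omega)$ by $O(L^4/K')$, where $K'=\max\{rv,K/2\}$.

Suppose that the status of $(s,y)\in\Omega$ changes. Then $(r,v)\prec(s,y)$, so $sy\ge K'$. In one of the two configurations, $(s,y)$ has a witness $(s',y')$ which either equals $(r,v)$ or is disqualified by it. In both cases $s'\le r<s$ or $y'\le v<y$. By \eqref{eq:local},
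\[
|s'-r|\le2L/y'\qquad\text{or}\qquad|y'-v|\le2L/s'.
\]
Dyadic decomposition in $y'$, respectively $s'$, shows that there are $O(L^2)$ such points $(s',y')$. By \eqref{eq:local}, each of them is a witness for a set of locations of total measure at most $4L^2/(s'y')\le16L^2/K'$. This proves the claim.

It follows that, for a regular sequence, the quantity $V$ of Theorem~\ref{thm:moment} satisfies
\[
V\le CL^8\sum_{r=1}^n\Big(\max\{rt_r,K\}^{-2}+\int_0^1\max\{rv,K\}^{-2}\,dv\Big).
\]
The integral is at most $2/(rK)$. For $K''\ge K$, the points with $rt_r\le K''$ lie in $O(\log n)$ boxes of area at most $K''$, so there are $O(K''\log n)$ of them. Summing over dyadic $K''$ gives $V=O(L^9/K)$. For every sequence, $V\le n^3$.

Take $p=\sqrt L=K^{1/40}\ge(\log n)^{5/2}$. By Theorem~\ref{thm:moment},
\[
\|\Lambda(\Omega)-\EE\Lambda(\Omega)\|_p\le C\sqrt p\,\big(L^{9/2}K^{-1/2}+n^{3/2}e^{-cL/p}\big)\le e^{-1}K^{-1/4}.
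\]
Now apply Markov's inequality.
\end{proof}

The next result will be used twice, on very different scales. Let $n^{9/10}\le m<n$. For $m<s\le n$, let $a_s,b_s\in[0,1]$ be random thresholds with the following properties.
\begin{itemize}
\item[(T1)] $b_s$ is a function of $t_1,\dots,t_{s-1}$, and $a_s$ is a function of $t_1,\dots,t_m$ and of the variables $\min\{t_r,a_r\}$ with $m<r<s$.
\item[(T2)] There are numbers $\bar a_s\in[K/s,n^{-4/5}]$ and $\bar b_s\in(0,1]$ such that, for regular sequences, $a_s/\bar a_s$ and $b_s/\bar b_s$ are within $K^{-1/3}$ of $1$.
\end{itemize}
An event is \emph{near} if it is determined by $t_1,\dots,t_m$ and the variables $\min\{t_s,a_s\}$ with $m<s\le n$.

\begin{theorem}\label{thm:screen}
Let $S$ be the event that no point $(s,t_s)$ with $m<s\le n$ and $a_s<t_s<b_s$ is bad, and put
\[
\lambda=\sum_{m<s\le n}\ \int_{\bar a_s<y<\bar b_s}\frac{2(1-y)}{sy}\,dy.
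\]
Then, uniformly over all near events $B$,
\[
\PP(B\cap S)=\big(1+O(K^{-1/4})\big)e^{-\lambda}\,\PP(B)+O\big(\exp(-K^{1/50})\big).
\]
\end{theorem}

\begin{proof}
Put $E_s=F_s\cap(a_s,b_s)$, and let $g_s=|E_s|/(1-a_s)$, with $g_s=0$ if $E_s$ is empty. Define
\[
\Lambda^*=-\sum_{s:\ t_s>a_s}\log(1-g_s).
\]

For a regular sequence, the region $a_s<y<b_s$ lies between two deterministic regions, obtained by multiplying $\bar a_s$ and $\bar b_s$ by $1\pm K^{-1/3}$. By Lemma~\ref{lem:mean}, the expectation of $\Lambda$ on either of them is $\lambda+O(K^{-1/3}\log n)$. Proposition~\ref{pro:conc} therefore gives an event $G$, with $\PP(G^c)\le3\exp(-K^{1/40})$, on which the sequence is regular and $\sum_s|E_s|=\lambda+O(K^{-1/4})$.

On $G$ we have $|E_s|\le n^{-4/5}$ by \eqref{eq:fs}, and $a_s\le2n^{-4/5}$. By regularity, at most $4n^{1/5}$ times $s$ satisfy $t_s\le a_s$. Since $\lambda\le2\log^2n$, we conclude that
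\begin{equation}\label{eq:star}
\Lambda^*=\lambda+O(K^{-1/4})\qquad\text{on }G.
\end{equation}

Consider the first time $s$ at which either $g_s>1/2$ or the earlier terms of $\Lambda^*$ have sum greater than $\lambda+1$. From that time on, replace the sets $E_s$ by the empty set, and let $S$ mean that $t_s\notin E_s$ for all $s$. Nothing changes on $G$, so $\PP(B\cap S)$ changes by at most $\PP(G^c)$. Now $\Lambda^*\le\lambda+2$ always.

The function $1_Se^{\Lambda^*}$ is the density of a probability measure $\PP^*$. Under $\PP^*$, given the past, $t_s$ has density $1$ on $[0,a_s]$, and the remaining mass is spread uniformly over $(a_s,1]\setminus E_s$. Thus $\min\{t_s,a_s\}$ has the same conditional law under $\PP^*$ as under $\PP$, and this law depends only on $a_s$. By (T1) and induction on $s$, the two measures agree on near events. Hence, by \eqref{eq:star},
\[
\PP(B\cap S)=\EE^*\big[1_Be^{-\Lambda^*}\big]=\big(1+O(K^{-1/4})\big)e^{-\lambda}\,\PP(B)+O(\PP^*(G^c)).
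\]
Finally, $\PP^*(G^c)\le e^{\lambda+2}\,\PP(G^c)\le\exp(-K^{1/50})$, because $\lambda\le2K^{1/50}$ and $n$ is large.
\end{proof}

Besides deterministic thresholds, we use just one other. For an integer $J$ with $K\le J\le n^{1/10}$, let $\theta_s$ be the $J$th smallest of $t_1,\dots,t_{s-1}$. The point $(s,t_s)$ has rank at most $J$ exactly when $t_s<\theta_s$. Regularity, applied to the box $[s-1]\times[0,\theta_s]$, gives
\begin{equation}\label{eq:theta}
|s\theta_s/J-1|\le K^{-1/3}\qquad(m<s\le n).
\end{equation}

\section{The highest points}\label{sec:top}

Whether a new point of rank at most $J$ is bad can be read from the pattern of the $J$ highest earlier points. We now study how this pattern evolves. Vectors indexed by patterns carry the $\ell^1$ norm, matrices carry the maximum of the norms of their rows, and $\one$ is the column of ones.

\begin{definition}\label{def:chain}
Let $\St$ be the set of patterns of size $J$ without bad points. Given $\sigma\in\St$ and a color $i$, choose $j\in[J]$ uniformly, add a latest point of color $i$ and rank $j$, and delete the lowest point. Let $M_i(\sigma,\sigma')$ be the probability that the new point is not bad and that the result is $\sigma'$. Put $M=(M_0+M_1)/2$, let $r_J$ be its spectral radius, and set
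\[
\gamma_J=J(1-r_J),\qquad P_\tau=\exp(\tau J(M-I)).
\]
\end{definition}

For example, a point of rank $1$ is never bad, and a point of rank $2$ is bad for exactly one choice of its color. So $\gamma_1=0$ and $\gamma_2=1/2$.

The matrices $P_\tau$ are substochastic. By the Perron--Frobenius theorem, there is a probability vector $\alpha$ with $\alpha P_\tau=e^{-\gamma_J\tau}\alpha$ for all $\tau\ge0$.

In the discrete model the ranks are independent. So, for $J\le m\le n$, the matrix
\[
Q_{m,n}=\prod_{s=m+1}^n\Big(I+\frac Js\,(M_{s\bmod2}-I)\Big)
\]
gives the probability of passing from one pattern of the $J$ highest points at time $m$ to another at time $n$, without creating a bad point of rank at most $J$. The product of the factors indexed by $s+1$ and $s+2$ is $P_{\log((s+2)/s)}+O(J^2/s^2)$, and all these matrices have norm at most $1$. Consequently
\begin{equation}\label{eq:cont}
\|Q_{m,n}-P_{\log(n/m)}\|=O(J^2/m).
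\end{equation}

The goal of this section is to show that the chain forgets its initial state in time $J^{o(1)}$.

\begin{theorem}\label{thm:forget}
Let $J$ be sufficiently large and let $\pi$ be a probability vector on $\St$.
\begin{enumerate}
\item[(a)] For all $\tau\ge0$, we have $\pi P_\tau\one\ge\exp(-C(\tau+1)\log^2J)$.
\item[(b)] For $\tau\ge\exp((\log\log J)^3)$ and $0\le h\le1$, we have
\[
\frac{\pi P_{\tau+h}\one}{\pi P_\tau\one}=e^{-\gamma_Jh}\big(1+O(1/J)\big).
\]
\end{enumerate}
\end{theorem}

The proof has three steps. We realize one transition of the chain in the Poisson model. We then show that its matrix is comparable with a matrix of rank one, up to a very small error. Finally we iterate. Throughout, we put
\[
X=J^2,\qquad Q=P_{\log X},\qquad\omega=\frac1{2^JJ!},\qquad\eta=\exp(-\log^3J),
\]
and $o(\cdot)$ refers to $J\to\infty$.

In the Poisson model, let $\sigma_x$ be the pattern of the $J$ highest points of time at most $x$. The pattern $\sigma_1$ is uniform, and independent of the set of depths of the points of time at most $1$. Let $H$ be the event that no point with time in $(1,X]$ and rank at most $J$ is bad.

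To compare the two models, take $m$ even and $n=mX$, and rescale $(s,t_s)$ to $(s/m,mt_s)$. Consider a strip $((2i-2)/m,2i/m]\times(0,Y]$. In either model it contains two or more points with probability $O(Y^2/m^2)$. It contains exactly one with probability $2Y/m+O(Y^2/m^2)$, and that point has uniform color and depth. This gives a coupling with the following property:
\begin{equation}\label{eq:couple}
\parbox{0.84\textwidth}{with probability $1-O(XY^2/m)$, the two configurations in $(0,X]\times(0,Y]$ have the same pattern and the same depths, and corresponding times differ by at most $2/m$.}
\end{equation}
Letting $m\to\infty$ and then $Y\to\infty$, and using \eqref{eq:cont}, we obtain
\begin{equation}\label{eq:Q}
Q(\sigma,\sigma')=\PP(H,\ \sigma_X=\sigma'\mid\sigma_1=\sigma)\qquad(\sigma,\sigma'\in\St).
\end{equation}

Put $\delta=1/8$ and $\mu=\delta(X-1)$. Let $\varrho$ be the pattern of the points in $(0,X]\times(0,\delta]$. Call a pattern $\rho$ \emph{normal} if its size is in $[J,2\mu]$, and in that case write $\tp(\rho)$ for the pattern of its $J$ highest points. If $\varrho$ is normal, then $\sigma_X=\tp(\varrho)$. The size of $\varrho$ is independent of $\sigma_1$, and $\varrho$ is normal with probability $1-o(\eta)$.

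\begin{lemma}\label{lem:upper}
For every $\sigma$ and every normal $\rho$, we have $\PP(\varrho=\rho\mid\sigma_1=\sigma)\le2p_\mu(\rho)$.
\end{lemma}

\begin{proof}
Let $N$ be the size of $\rho$. The number $k$ of points in $(0,1]\times(0,\delta]$ is independent of $\sigma_1$. Condition on $\sigma_1$, on $k$, on the pattern of these $k$ points, and on $\varrho$ having size $N$. Then $\varrho$ is uniform among the $2^NN!/(2^kk!)$ patterns whose $k$ earliest points form the given pattern. So the probability in question is at most
\[
\sum_{k\le N}\frac{e^{-\delta}\delta^k}{k!}\cdot\frac{e^{-\mu}\mu^{N-k}}{(N-k)!}\cdot\frac{2^kk!}{2^NN!}
\le p_\mu(\rho)\sum_{k\ge0}\Big(\frac{2\delta N}{\mu}\Big)^k\le2p_\mu(\rho).\qedhere
\]
\end{proof}

For a matching lower bound, we place two points that shield a region from the past.

\begin{lemma}\label{lem:guards}
For every $R\ge2$ there is an event $G_R$, of probability at least $\exp(-C\log^2R)$, such that
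\begin{enumerate}
\item[(a)] on $G_R$, no point in $(1,R]\times(\delta,R]$ is bad;
\item[(b)] $\PP(\sigma_1=\sigma,\ \varrho=\rho\mid G_R)\ge\omega\,p_\mu(\rho)/2$ for every $\sigma$ and every normal $\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\varepsilon=1/R$. Let $G_R$ be the intersection of three independent events.
\begin{itemize}
\item The rectangle $(0,1+\varepsilon]\times(0,\delta+\varepsilon]$ contains exactly two points, which we call \emph{guards}. They lie in $(1,1+\varepsilon]\times(\delta,\delta+\varepsilon]$, have different colors, and are incomparable under $\prec$.
\item The strips $(1,1+\varepsilon]\times(\delta+\varepsilon,R]$ and $(1+\varepsilon,R]\times(\delta,\delta+\varepsilon]$ are empty.
\item The pattern of the points in $\Gamma=(1+\varepsilon,R]\times(\delta+\varepsilon,R]$ has no bad point.
\end{itemize}
Then $\PP(G_R)\ge c\,\varepsilon^4z(R^2)$, and the bound on the probability follows from Lemma~\ref{lem:crude}.

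The guards have rank $1$, so they are not bad. Every other point $p$ of $(1,R]\times(\delta,R]$ lies in $\Gamma$, and both guards precede it under $\prec$. A witness $q$ for $p$ would satisfy $g\prec q$, where $g$ is the guard of the opposite color. Hence $q\in\Gamma$, and $p$ would be bad already in the pattern of $\Gamma$. This proves (a).

Given $G_R$, the patterns $\sigma_1$ and $\varrho$ come from independent Poisson processes on $(0,1]\times(\delta+\varepsilon,\infty)$ and $(1+\varepsilon,X]\times(0,\delta]$. So the probability in (b) equals $\omega\,p_{\mu-\delta\varepsilon}(\rho)$. For normal $\rho$ this is at least $\omega\,p_\mu(\rho)(1-\delta\varepsilon/\mu)^{2\mu}\ge\omega\,p_\mu(\rho)/2$.
\end{proof}

\begin{proposition}\label{pro:kernel}
Let $J$ be sufficiently large, and put $q=\exp(-C\log^2J)$ and $D=\exp(C(\log\log J)^2)$ for a suitable constant $C$.
\begin{enumerate}
\item[(a)] Every row of $Q$ has sum at least $q$.
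\item[(b)] For $\sigma\in\St$ and $\mathcal E\subseteq\St$, we have $\sum_{\sigma'\in\mathcal E}Q(\sigma,\sigma')\le2\omega\,\#\mathcal E+\eta$.
\item[(c)] There is a nonnegative vector $\nu$ on $\St$, with $0<\|\nu\|\le1$, such that for every $\mathcal B\subseteq\St\times\St$,
\[
\frac1D\sum_{(\sigma,\sigma')\in\mathcal B}\omega\,\nu(\sigma')-\eta\ \le\sum_{(\sigma,\sigma')\in\mathcal B}\omega\,Q(\sigma,\sigma')\ \le\ D\sum_{(\sigma,\sigma')\in\mathcal B}\omega\,\nu(\sigma')+\eta.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Call a pattern \emph{clean} if it is normal and has no bad point of rank at most $J$. Let $\nu_0(\sigma')$ be the sum of $p_\mu(\rho)$ over the clean $\rho$ with $\tp(\rho)=\sigma'$. By Lemma~\ref{lem:crude},
\[
\|\nu_0\|\ge z(\mu)-o(\eta)\ge\exp(-C\log^2J).
\]
Let $T$ be the event that $(0,1]\times(0,2J]$ contains at least $J$ points. It is independent of $\sigma_1$ and has probability $1-o(\eta)$. On $T$, every point of time greater than $1$ and rank at most $J$ has depth at most $2J$.

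If $T$ and $G_X$ occur and $\varrho$ is clean, then $H$ occurs. So by \eqref{eq:Q} and Lemma~\ref{lem:guards}, every row sum of $Q$ is at least $\PP(G_X)\|\nu_0\|/2-o(\eta)$. This proves (a). Part (b) follows from \eqref{eq:Q} and Lemma~\ref{lem:upper}, because the sum of $p_\mu(\rho)$ over the normal $\rho$ with $\tp(\rho)=\sigma'$ is at most $\omega$.

For (c), take $K=(\log J)^{500}$. Write $H=H_0\cap S$, where $H_0$ imposes the condition of $H$ on the points $(x,y)$ with $y\le\max\{\delta,K/x\}$, and $S$ imposes it on the others. Let $B$ be the event that $H_0$ occurs, $\varrho$ is normal, and $(\sigma_1,\tp(\varrho))\in\mathcal B$. By \eqref{eq:Q}, the middle sum in (c) is $\PP(B\cap S)+o(\eta)$.

We evaluate this probability in the discrete model, with $m=2\lceil\exp(\log^4J)\rceil$ and $n=mX$. On $T$, the events $B$ and $S$ depend only on the pattern in $(0,X]\times(0,2J]$ and on the positions of its points relative to the curves $x=1$, $y=\delta$ and $xy=K$. In the coupling \eqref{eq:couple} with $Y=2J$, some point crosses one of these curves with probability $O(J/m)$. So passing between the models changes $\PP(B)$ and $\PP(B\cap S)$ by $o(\eta)$.

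Condition \eqref{eq:K} holds, and $m\ge n^{9/10}$. The thresholds $a_s=\max\{\delta/m,K/s\}$ and $b_s=\theta_s$ satisfy (T1) and (T2), by \eqref{eq:theta}. Since $a_s$ is nonincreasing in $s$, the event $B$ is near. Theorem~\ref{thm:screen} gives a number $\lambda\ge0$, independent of $\mathcal B$, such that
\begin{equation}\label{eq:mid}
\sum_{(\sigma,\sigma')\in\mathcal B}\omega\,Q(\sigma,\sigma')=(1+o(1))\,e^{-\lambda}\,\PP(B)+o(\eta).
\end{equation}

It remains to estimate $\PP(B)$ in the Poisson model. Put $\Sigma=\sum_{(\sigma,\sigma')\in\mathcal B}\omega\,\nu_0(\sigma')$. With probability $1-o(\eta)$, at most $J$ points lie in $(0,1]\times(0,\delta]$. They then belong to $\sigma_1$, so on $B$ none of them is bad, and $\varrho$ is clean. Lemma~\ref{lem:upper} gives
\[
\PP(B)\le2\Sigma+o(\eta).
\]
In the other direction, a point with $x>1$, $y>\delta$ and $xy\le K$ lies in $(1,8K]\times(\delta,8K]$. So $H_0$ occurs whenever $G_{8K}$ occurs and $\varrho$ is clean. Lemma~\ref{lem:guards} gives
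\[
\PP(B)\ge\exp(-C\log^2K)\,\Sigma.
\]
Together with \eqref{eq:mid}, these bounds prove (c) for $\nu=e^{-\lambda}\nu_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forget}]
Part (a) follows by iterating Proposition~\ref{pro:kernel}(a), since $\pi P_\tau\one$ is nonincreasing in $\tau$.

For (b), let $\widetilde Q(\sigma,\sigma')$ be the number closest to $Q(\sigma,\sigma')$ in the interval $[\nu(\sigma')/D,\ D\nu(\sigma')]$. Define maps on probability vectors by
\[
\Phi(\pi)=\frac{\pi Q}{\pi Q\one},\qquad\Psi(\pi)=\frac{\pi\widetilde Q}{\pi\widetilde Q\one}.
\]

We first compare these maps. Apply Proposition~\ref{pro:kernel}(c) to the set of pairs where $Q>\widetilde Q$, and to the set where $Q<\widetilde Q$. This gives $\sum_\sigma\omega\,\|Q(\sigma,\cdot)-\widetilde Q(\sigma,\cdot)\|\le2\eta$. So the set $\mathcal E$ of those $\sigma$ for which the norm exceeds $\sqrt\eta$ satisfies $\omega\,\#\mathcal E\le2\sqrt\eta$. By parts (a) and (b) of the proposition, any $\pi$ in the image of $\Phi$ gives mass at most $5\sqrt\eta/q$ to $\mathcal E$. For such $\pi$,
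\begin{equation}\label{eq:close}
\|\Phi(\pi)-\Psi(\pi)\|\le\frac2q\,\|\pi Q-\pi\widetilde Q\|\le\frac2q\Big(\sqrt\eta+(1+D)\frac{5\sqrt\eta}q\Big)\le\eta^{1/3}.
\end{equation}

Next we claim that, for all probability vectors $\pi,\pi'$ and all $k\ge0$,
\begin{equation}\label{eq:contract}
\|\Psi^k(\pi)-\Psi^k(\pi')\|\le2D^2(1-D^{-2})^k\,\|\pi-\pi'\|.
\end{equation}
Put $f_i=\widetilde Q^{\,i}\one$. Any two entries of $f_i$ have ratio at most $D^2$. The vector $\Psi^k(\pi)$ is obtained by weighting $\pi$ by $f_k$, normalizing, and multiplying by $R_k\cdots R_1$, where
\[
R_i(\sigma,\sigma')=\widetilde Q(\sigma,\sigma')f_{i-1}(\sigma')/f_i(\sigma).
\]
Weighting and normalizing is $2D^2$-Lipschitz. Each $R_i$ is stochastic, and all its rows are at least $D^{-2}$ times the probability vector proportional to $\nu(\sigma')f_{i-1}(\sigma')$. So $R_i$ contracts differences of probability vectors by a factor $1-D^{-2}$. This proves \eqref{eq:contract}.

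By \eqref{eq:close}, \eqref{eq:contract} and a telescoping sum, $\|\Phi^k(\pi)-\Psi^k(\pi)\|\le2D^4\eta^{1/3}$ for every $k$ and every $\pi$ in the image of $\Phi$. This applies in particular to the fixed point $\alpha$ of $\Phi$. Taking $k=\lceil D^2\log^3J\rceil$, we obtain for every probability vector $\pi$ that
\[
\|\Phi^{k+1}(\pi)-\alpha\|\le4D^4\eta^{1/3}+4D^2\eta\le\eta^{1/4}.
\]

For large $J$, any $\tau$ as in (b) exceeds $(k+1)\log X$. Apply the last inequality to the normalization of $\pi P_{\tau-(k+1)\log X}$. It shows that $\pi P_\tau/(\pi P_\tau\one)$ is within $\eta^{1/4}$ of $\alpha$. The ratio in (b) is therefore $e^{-\gamma_Jh}+O(\eta^{1/4})$. Since $e^{-\gamma_Jh}\ge\alpha Q\one\ge q$ and $\eta^{1/4}/q\le1/J$, the proof is complete.
\end{proof}

\section{Counting odd diagrams}\label{sec:count}

We now combine Theorems~\ref{thm:screen} and~\ref{thm:forget}. Put
\[
g(n)=\log Z_n+\log^2n,\qquad\beta_J=2+2\log J-\gamma_J.
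\]

\begin{proposition}\label{pro:increment}
Fix $A\ge102$. If $n$ is sufficiently large, $n\le n'\le2n$, and $J$ is an integer with $(\log n)^{101}\le J\le(\log n)^A$, then
\[
g(n')-g(n)=\beta_J\log(n'/n)+O(J^{-1/4}).
\]
\end{proposition}

\begin{proof}
Let $m=\lceil n\exp(-\sqrt{\log n})\rceil$. Let $\pi$ be the law of the pattern of the $J$ highest points at time $m$, given that none of the first $m$ points is bad.

For $k\in\{n,n'\}$, apply Theorem~\ref{thm:screen} to the times in $(m,k]$, with $K=J$, $a_s=\theta_s$ and $b_s=1$. Conditions (T1) and (T2) hold with $\bar a_s=J/s$ and $\bar b_s=1$. Let $B$ be the event that there is no bad point up to time $m$, and no bad point of rank at most $J$ up to time $k$. This event is near, and
\[
\PP(B\cap S)=Z_k,\qquad\PP(B)=Z_m\,\pi Q_{m,k}\one.
\]
The additive error in Theorem~\ref{thm:screen} is at most $J^{-1/4}Z_k$, by Lemma~\ref{lem:crude} and because $J^{1/50}\ge(\log n)^{2.02}$. By Theorem~\ref{thm:forget}(a) we have $\pi P_{\log(k/m)}\one\ge n^{-o(1)}$, so the error in \eqref{eq:cont} is also negligible. Thus
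\[
Z_k=\big(1+O(J^{-1/4})\big)\,e^{-\lambda_k}\,Z_m\,\pi P_{\log(k/m)}\one,
\]
where
\[
\lambda_k=\sum_{m<s\le k}\int_{J/s}^1\frac{2(1-y)}{sy}\,dy=\sum_{m<s\le k}\frac2s\Big(\log\frac sJ-1+\frac Js\Big).
\]

Divide the formula for $k=n'$ by the one for $k=n$. We have
\[
\lambda_{n'}-\lambda_n=\log^2n'-\log^2n-(2+2\log J)\log(n'/n)+O(J/n).
\]
Moreover $\log(n/m)\ge\sqrt{\log n}-1\ge\exp((\log\log J)^3)$ for large $n$. So Theorem~\ref{thm:forget}(b) applies with $\tau=\log(n/m)$ and $h=\log(n'/n)$, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A} and of \eqref{eq:beta}]
Let $J$ be large and $J\le J'\le2J$. Choose $n$ with $(\log n)^{101}\le J$ and $2J\le(\log n)^{102}$. Proposition~\ref{pro:increment}, with $n'=2n$, applies to both $J$ and $J'$. Hence $\beta_J-\beta_{J'}=O(J^{-1/4})$. Summing over dyadic ranges shows that $\beta_J$ has a limit $\beta$, and that \eqref{eq:beta} holds.

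Now fix $A\ge102$, take $J=\lfloor(\log n)^A\rfloor$, and put $\tilde g(n)=g(n)-\beta\log n$. By Proposition~\ref{pro:increment} and \eqref{eq:beta},
\[
\tilde g(n')-\tilde g(n)=O_A\big((\log n)^{-A/4}\big)\qquad(n\le n'\le2n).
\]
Summing over dyadic ranges again, we see that $\tilde g(n)$ has a finite limit $\log\kappa$, with error $O_A((\log n)^{1-A/4})$. Since $A$ can be taken arbitrarily large and $o_n=n!\,Z_n$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $f(x)=\sum_{n\ge1}Z_nx^n$. By Theorem~\ref{thm:A}, $Z_n$ decays faster than every power of $n$. So $f$ is infinitely differentiable on $[0,1]$, and
\[
f^{(k)}(1)=\sum_nn(n-1)\cdots(n-k+1)\,Z_n.
\]
All terms are nonnegative, and the one with $n=\lceil e^{k/2}\rceil$ gives $f^{(k)}(1)\ge\exp(k^2/4-O(k))$.

Suppose that $f$ satisfies a nontrivial algebraic differential equation, which we may take to have polynomial coefficients. Differentiating it repeatedly and letting $x\to1$, we see that the formal Taylor series $\sum_kf^{(k)}(1)(x-1)^k/k!$ satisfies the same equation. This contradicts Theorem~\ref{thm:maillet}.

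A linear recurrence with polynomial coefficients for $o_n$ would give one for $o_n/n!$, and hence a linear differential equation for $f$.
\end{proof}

Theorem~\ref{thm:A} also shows that a typical permutation shares its odd diagram with superpolynomially many others.

\begin{corollary}
The average size of an odd diagram class in $\symm_n$ is asymptotic to $\kappa^{-1}n^{\log n-\beta}$. All but a proportion $O(1/\log n)$ of the permutations in $\symm_n$ lie in classes with at least $n^{\log n-\beta}/\log n$ elements.
\end{corollary}

\begin{proof}
The average size is $n!/o_n$, and at most $y\,o_n$ permutations lie in classes with fewer than $y$ elements.
\end{proof}

We do not know whether $\beta$ has a closed form. It would also be interesting to count the permutations that are determined by their odd diagrams. These must avoid legal transpositions in both directions, which doubles the expected number of obstructions. A decreasing legal transposition is not detected by the points $q\prec p$ alone, so our proof does not apply as it stands. We expect the following.

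\begin{conjecture}
There are constants $\beta'\in\mathbb R$ and $\kappa'>0$ such that the number of odd diagram classes in $\symm_n$ with exactly one element is asymptotic to $\kappa'\,n!\,n^{\beta'-2\log n}$.
\end{conjecture}

\end{document}
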